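# Solar neutrino experiments and the LMA-Dark solution with ultralight mediators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether total rates and the day-night asymmetry can separate the Large Mixing Angle (LMA) solution from its mirror image, LMA-Dark, when the latter is produced by an ultralight mediator of mass $M$. We show that the new force enters the asymmetry with a form factor that vanishes when its range greatly exceeds the oscillation length. The solution that is exactly degenerate with LMA for a contact interaction then predicts a Sun that is darker at night. Super-Kamiokande disfavours it by $3.5\sigma$ to $5\sigma$ for $10^{-13}\le M/\mathrm{eV}\le5\times10^{-12}$ and requires $M\gtrsim10^{-11}$ eV. This is two orders of magnitude above the mass at which the global fit of these models loses the solution. Together with the Borexino rate and existing fifth-force limits, the result closes the window left open for the charge $L_e+2L_\mu+2L_\tau$.

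## 1. INTRODUCTION

Twenty-five years ago the solar neutrino problem still had four candidate solutions. Aliani et al. [1] found the best fit in the LMA region and argued that the Borexino rate and day-night asymmetry, analysed together, would decide among them. Borexino later excluded the LOW solution at more than $8.5\sigma$ [2], and JUNO has now measured $\Delta m^2_{21}$ and $\theta_{12}$ to a few per cent [3].

One ambiguity survives. If a non-standard interaction reverses the sign of the matter potential, the data are fitted equally well with $\theta_{12}>\pi/4$. This is the LMA-Dark solution [4]. For a contact interaction the degeneracy can be exact in every oscillation experiment, and it also reverses the mass ordering [5]. Scattering data constrain it for heavy mediators [6], but they are blind to ultralight ones.

The closest earlier work is the global analysis of Coloma, Gonzalez-Garcia and Maltoni [7]. They find no LMA-Dark solution for $M\lesssim10^{-13}$ eV, where the range is comparable to the Earth's radius. Above that mass the solution exists. For the charge $L_e+2L_\mu+2L_\tau$ it escapes all other bounds only if $M\lesssim5\times10^{-12}$ eV. Following [8], their analysis describes the finite range by rescaling the Earth potential with a position-independent factor.

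The depth dependence of such potentials was studied in [9,10,11], and [9] applies it to accelerator and atmospheric neutrinos. It is also known that the sign of the day-night effect follows the mass composition of the incoming flux [12], and that composition-dependent contact forces lift the degeneracy [13]. To our knowledge, the form factor derived below and its consequence for LMA-Dark are new.

Our aim is to extend the rate-plus-asymmetry test of [1] to this remaining solution. The idea is that regeneration is produced by the abrupt change of the potential at the Earth's surface. A long-range potential has no such jump, so it can reverse the matter effect in the Sun without reversing the day-night effect of the Earth.

We proceed in three steps. We first compute the difference between the night and day survival probabilities. We then average it over the Super-Kamiokande (SK) exposure and compare it with the data. Finally we use the Borexino rate to bound the strength of the force. All numbers come from closed formulae or short sums evaluated by hand.

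## 2. SURVIVAL PROBABILITY AND EXPECTED SIGNAL

We use the standard reduction $P_{ee}=c_{13}^4P+s_{13}^4$ and write $\theta=\theta_{12}$. The two-flavour probability is $P=(1+S_z)/2$, where

$$\frac{d\mathbf S}{dx}=\mathbf B\times\mathbf S,\qquad \mathbf B=k\,\mathbf b+W\mathbf e_z, \tag{1}$$

with $k=\Delta m^2_{21}/2E$ and $\mathbf b=(\sin2\theta,0,-\cos2\theta)$.

The new force is taken to be flavour diagonal, with neutrino charges $q_e$ and $q_\mu=q_\tau$. This covers the exact degeneracy and both LMA-Dark models studied in detail in [7]. In rock,

$$W=v-\kappa\,Y*v,\qquad v=c_{13}^2\sqrt2G_FN_e,\qquad Y(r)=\frac{M^2e^{-Mr}}{4\pi r}, \tag{2}$$

where $*$ denotes convolution. For coupling $g$ and matter charges $a_f$,

$$\kappa=\Big(a_e+a_p+\frac{N_n}{N_e}a_n\Big)(q_\mu-q_e)\frac{g^2}{\sqrt2G_FM^2}.$$

The *degenerate solution* has $a_n=0$, $\kappa=2$ and $\theta\to\pi/2-\theta$. For $M\to\infty$ it gives $W=-v$ and the same probabilities as LMA.

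We take $\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$, $|\cos2\theta|=0.382$ [3] and $s_{13}^2=0.022$. We consider $M\ge10^{-13}$ eV, so the force acts as a contact interaction inside the Sun.

Neutrinos reach the Earth as an incoherent mixture of mass states, $\mathbf S=\zeta\mathbf b$, with $P=(1-\zeta\cos2\theta)/2$. SNO measures $P_{ee}=0.317\pm0.018$ at 10 MeV [14], so for $^8$B neutrinos $\zeta$ has the sign of $\cos2\theta$. We denote the LMA value by $\zeta_0>0$. A dark solution has $\zeta=-r\zeta_0$ with $r>0$, and the degenerate solution has $r=1$.

**Night minus day.** Let $\mathbf n$ point from the detector, at $\mathbf x_0$, towards the Sun. Let $\mu$ be the cosine of its nadir angle, so that $\mu>0$ at night.

A slice $ds$ at distance $s$ upstream adds $\zeta W\,\mathbf e_z\times\mathbf b\,ds$ to $\mathbf S$. This increment then rotates about $\mathbf b$ through the angle $ks$. To first order in $W$ one obtains the known formula [15]

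$$\delta P(\mathbf n)=\frac\zeta2\sin^22\theta\int_0^\infty W(\mathbf x_0+s\mathbf n)\sin ks\,ds. \tag{3}$$

The Yukawa potential extends above the ground, so (3) is not zero by day. Over a year the directions $\mathbf n$ and $-\mathbf n$ have equal exposure, apart from the small orbital eccentricity. The relevant quantity is therefore

$$\Delta(\mathbf n)=\delta P(\mathbf n)-\delta P(-\mathbf n)=\frac\zeta2\sin^22\theta\;I[W], \tag{4}$$

$$I[W]=\int_{-\infty}^{\infty}W\sin ks\,ds=\frac1k\int\cos ks\;dW(s).$$

The last expression also defines $I$ when $W$ tends to a constant at infinity.

**Arbitrary density.** Write a source point as $\mathbf x_0+\boldsymbol\rho+s'\mathbf n$ with $\boldsymbol\rho\perp\mathbf n$, and set $\Lambda^2=M^2+k^2$. The integral

$$\int e^{iks}\,Y\big(\sqrt{\rho^2+s^2}\big)\,ds=\frac{M^2}{2\pi}K_0(\Lambda\rho)$$

gives

$$I[Y*v]=\frac{M^2}{M^2+k^2}\int d^2\rho\;\frac{\Lambda^2K_0(\Lambda\rho)}{2\pi}\,I_{\boldsymbol\rho}[v]. \tag{5}$$

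Here $I_{\boldsymbol\rho}$ is evaluated on the parallel line through $\mathbf x_0+\boldsymbol\rho$. The kernel is positive and has unit integral. The day-night difference thus feels only a tube of radius $1/\Lambda$ around the ray, however long the range of the force.

The total variation of $v$ along any line through the Earth is below $10v_s$, where $v_s$ is the value in the crust [16]. The standard surface jump contributes $v_s/k$ to $I$, whereas

$$|I[Y*v]|\le\frac{10M^2}{M^2+k^2}\,\frac{v_s}{k}. \tag{6}$$

At 12 MeV and for $M\le3\times10^{-13}$ eV, the prefactor is below 0.1. This bound needs no assumption on the geometry.

**Layered density.** Now let $v$ be any function of the depth $z$ with bounded variation. Integrating $Y$ over horizontal planes gives the kernel $\frac M2e^{-M|z|}$. Along the ray this becomes $\frac m2e^{-m|s|}$, with $m=M|\mu|$. Convolution with it multiplies $\cos ks$ by $m^2/(m^2+k^2)$. Hence, for every layering,

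$$I[Y*v]=F\,I[v],\qquad F=\frac{M^2\mu^2}{M^2\mu^2+k^2}. \tag{7}$$

If $\Delta_0$ is the LMA prediction at the same energy and angle, a dark solution gives

$$\boxed{\;\Delta=r\,(\kappa F-1)\,\Delta_0\;} \tag{8}$$

For the degenerate solution, $\Delta=\Delta_0$ when $F=1$ and $\Delta=-\Delta_0$ when $F=0$. The transition is set by $1/k\simeq50$ km at 10 MeV, not by the Earth's radius.

**Higher orders.** For a long-range force $\int W ds$ need not be small, so the first-order expansion must be checked. Consider a uniform half-space. On either side of the detector $W=W_\infty+ue^{mx}$ for $x\le0$, with $|u|=\kappa v/2$.

Put $\mathbf B=\omega(\sin\psi,0,\cos\psi)$. Let $T$ be the component of $\mathbf S/\zeta$ along $\mathbf B$. Let $\mathrm{Re}\,Z$ and $\mathrm{Im}\,Z$ be its components along $(\cos\psi,0,-\sin\psi)$ and $\mathbf e_y$. Equation (1) becomes

$$T'=\psi'\,\mathrm{Re}\,Z,\qquad Z'=i\omega Z-\psi'T,\qquad \psi'=-\frac{mue^{mx}k\sin2\theta}{\omega^2},$$

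with $T=1$ and $Z=0$ at $x=-\infty$.

Define $\epsilon=|u|/\min\omega$ and assume $\epsilon\le1/2$. Then $|\psi'|\le\epsilon me^{mx}$, which gives $|Z|\le\epsilon$ and $|1-T|\le\epsilon^2/2$.

Since $\psi''=\psi'(m-2\omega'/\omega)$, the function $Z_a=-\psi'/(m-i\omega)$ satisfies

$$Z_a'-i\omega Z_a+\psi'=\frac{2\psi'\omega'}{\omega(m-i\omega)}-\frac{i\psi'\omega'}{(m-i\omega)^2}.$$

Because $|\omega'|\le m|u|e^{mx}$, the right side is at most $\frac52\epsilon^2me^{2mx}$ in modulus. Integration gives $|Z-Z_a|\le\frac54\epsilon^2+\frac12\epsilon^3$. At the detector, therefore,

$$\Big|\frac{S_z}{\zeta}-\cos\psi-\frac{m\,\psi'\sin\psi}{m^2+\omega^2}\Big|\le2\epsilon^2. \tag{9}$$

Expanding to first order, we find

$$\frac{S_z}{\zeta}=-\cos2\theta+\frac{\sin^22\theta}{k}\Big(W_\infty+\frac{uk^2}{k^2+m^2}\Big),$$

which is (3). The error is of second order in $W/k$, uniformly in $M$ and $\mu$. For $^8$B neutrinos in the crust, $v/k\simeq0.03$.

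**Curvature.** For a uniform sphere of radius $R\gg1/M$, the $O(1/R)$ correction to $Y*v$ is

$$-\frac{v}{2R}\Big(\frac1M+|z|\Big)e^{-M|z|}.$$

The depth along the ray is $z=\mu s-(1-\mu^2)s^2/2R$, and the derivative of the flat potential is even in $z$. Both corrections are thus even in $s$ and cancel in $I$. The expansion applies for $M\gtrsim3\times10^{-13}$ eV, where $MR\gtrsim10$. Lighter mediators are covered by (6).

Density changes more than about 500 km from the detector give terms that oscillate rapidly with $E$. The energy integration removes them [15]. The far surface is that close only for $\mu\lesssim0.04$, where $F$ is negligible for the masses we exclude.

## 3. STATISTICAL ANALYSIS AND RESULTS

We define $A^{DN}=2(D-N)/(D+N)$, as in [1]. SK fits an amplitude $\alpha$ that multiplies the time variation expected for LMA. For $\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$, the full data set gives [17]

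$$A^{DN}=(-2.74\pm0.83\pm0.32)\%,$$

against an expectation of $-1.72\%$. We therefore use

$$\chi^2_{DN}=\Big(\frac{\alpha-1.593}{0.517}\Big)^2. \tag{10}$$

LMA has $\chi^2_{DN}=1.3$. Following [7], we call a solution viable if its $\Delta\chi^2$ with respect to LMA is below 4. This requires $\alpha>0.40$.

For a small signal the fitted amplitude is linear in the signal. In each recoil-energy bin, the leading LMA variation is a step between day and night. Equation (8) then gives

$$\alpha=\bar r\,(\kappa\bar F-1). \tag{11}$$

The bars denote averages over the exposure and over neutrino energy, with positive weights; $r$ is included in the weight for $\bar F$. The term $-\bar r$ has the LMA shape, so it does not depend on the step approximation.

**Annual average.** At latitude $\phi$, solar declination $\delta$ and hour angle $h$, we have $-\mu=a+b\cos h$. Here $a=\sin\phi\sin\delta$ and $b=\cos\phi\cos\delta$. Outside the polar circles, $b\ge|a|$. With $\xi=M/k$, the daily average is

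$$\langle1-F\rangle_h=\mathrm{Re}\Big\langle\frac1{1-i\xi\mu}\Big\rangle_h=\mathrm{Re}\,w^{-1/2},\qquad w=X+2i\xi a,$$

where $X=1+\xi^2(b^2-a^2)\ge1$.

Put $t=|w|/X$. Then $(\mathrm{Re}\,w^{-1/2})^2=(t+1)/(2Xt^2)$. We also have

$$1+2\xi^2\langle\mu^2\rangle_h=X+3\xi^2a^2\ge X+\frac{3\xi^2a^2}{X}=\frac X4(1+3t^2).$$

The identity $(t+1)(1+3t^2)-8t^2=(t-1)^2(3t+1)\ge0$ now yields

$$\langle1-F\rangle_h\ge\big(1+2\xi^2\langle\mu^2\rangle_h\big)^{-1/2}.$$

The right side is convex in $\xi^2\langle\mu^2\rangle_h$, so Jensen's inequality applies to the averages over seasons and energies. At Kamioka, $\phi=36.4^\circ$ and $\langle\sin^2\delta\rangle=0.079$, which give $\langle\mu^2\rangle=0.326$. Therefore

$$\bar F\le F_+(M)=1-\Big(1+0.652\,\frac{M^2}{\bar k^2}\Big)^{-1/2}. \tag{12}$$

Here $\bar k=\Delta m^2_{21}/2\bar E$, and $\bar E$ is the weighted root-mean-square neutrino energy.

To estimate $\bar E$, approximate the $^8$B spectrum by $E^2(Q-E)^{2.75}$ with $Q=15.1$ MeV, and weight it by $E^n$. This gives

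$$\bar E^2=Q^2\,\frac{(n+3)(n+4)}{(n+6.75)(n+7.75)}.$$

The cross section and the regeneration each supply one power of $E$, and the fit favours high recoil energies. For $n=5$ we find 10.5 MeV, and even $n=10$ gives only 11.8 MeV. We adopt the conservative value $\bar E=12$ MeV, so that $\bar k=3.125\times10^{-12}$ eV.

**Table 1.** The degenerate LMA-Dark solution ($\kappa=2$, $r=1$) compared with SK. The entries follow from (10)–(12) and are the values most favourable to this solution.

| $M$ (eV) | $F_+$ | $\alpha$ | $A^{DN}$ (%) | Deviation from data | $\Delta\chi^2$ |
|---|---|---|---|---|---|
| $10^{-13}$ | 0.00 | $-1.00$ | $+1.72$ | $5.0\sigma$ | 23.8 |
| $10^{-12}$ | 0.03 | $-0.94$ | $+1.61$ | $4.9\sigma$ | 22.6 |
| $3\times10^{-12}$ | 0.21 | $-0.58$ | $+1.00$ | $4.2\sigma$ | 16.4 |
| $5\times10^{-12}$ | 0.39 | $-0.22$ | $+0.39$ | $3.5\sigma$ | 11.0 |
| $10^{-11}$ | 0.64 | $+0.28$ | $-0.48$ | $2.5\sigma$ | 5.2 |
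| LMA | – | $+1$ | $-1.72$ | $1.1\sigma$ | 0 |

The results are shown in Table 1. The asymmetry has the wrong sign for all $M<6.7\times10^{-12}$ eV, and viability requires

$$M>1.2\times10^{-11}\ \mathrm{eV}. \tag{13}$$

For other strengths, $|\zeta|\le1$ and $\bar\zeta_0\gtrsim0.8$ give $\bar r\le1.25$. As long as $|W|\ll k$ near the detector, any dark solution must then satisfy

$$\kappa F_+(M)>1.32, \tag{14}$$

whatever its potential in the Sun. This gives $M>5.7\times10^{-12}$ eV for $\kappa=3$ and $M>4.3\times10^{-12}$ eV for $\kappa=4$. If $\kappa F_+<1$, the sign alone excludes the solution at $3.1\sigma$, independently of $\bar r$.

**Uncertainties.** Equations (5), (7) and (9) and the inequality (12) hold under the hypotheses stated. Translating them into the SK amplitude involves approximations, whose effect we estimate in three ways.

1. *Crust.* The layers of [16] replace the step by
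$$\tau=1+0.115\cos(kd_1/\mu)+0.185\cos(kd_2/\mu),$$
with $d_1=15$ km and $d_2=24$ km. The fit then weights $F$ by $\tau^2$, up to terms of second order in these density contrasts. We summed over ten bins in $\mu$ at $E\simeq10.5$ MeV, damping the cosines for a 20% energy spread. At $M=5\times10^{-12}$ eV, $\bar F$ rises from 0.33 to 0.37. At $1.2\times10^{-11}$ eV it rises from 0.64 to 0.69. Our choice of $\bar E$ covers both shifts.

2. *Higher orders.* For $\kappa=2$, the remainder in (9), counted once for day and once for night, corresponds to at most 0.15 in $\alpha$. A shift of this size moves (13) to about $1\times10^{-11}$ eV. It lowers the deviation at $5\times10^{-12}$ eV to $3.2\sigma$.

3. *Angular weights.* Even if all the weight were placed at the nadir, we would have $\bar F\le M^2/(M^2+\bar k^2)$. The degenerate solution would still need $M>4.8\times10^{-12}$ eV.

## 4. BOREXINO PERSPECTIVES

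The asymmetry constrains the product $\kappa\bar F$, so a stronger force could compensate for a longer range. The Borexino rate limits this possibility.

For forces sourced by electrons or protons, $\kappa$ is the same in the Sun and in the Earth. The mean standard potential at $^7$Be production is $6.16\times10^{-12}$ eV [18]. Multiplied by $c_{13}^2$ and divided by $k=4.35\times10^{-11}$ eV, it gives 0.1385. Adiabatic propagation then yields

$$P_{ee}^{\rm Be}=c_{13}^4\Big[\frac12+\frac{C}{2}\,\frac{C-\beta}{\sqrt{(C-\beta)^2+1-C^2}}\Big]+s_{13}^4, \tag{15}$$

with $C=0.382$ and $\beta=0.1385\,(\kappa-1)$. This probability decreases with $\kappa$, and it equals the LMA value 0.525 at $\kappa=2$.

Borexino finds $P_{ee}^{\rm Be}=0.53\pm0.05$ with the high-metallicity solar model [19]. The low-metallicity model gives a larger value and hence a stronger bound on $\kappa$.

**Table 2.** Rate and asymmetry for $M\le3.5\times10^{-12}$ eV, where $\bar F\le0.26$.

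| $\kappa$ | $P_{ee}^{\rm Be}$ | $\chi^2_{\rm Be}$ | Largest $\alpha$ | Smallest $\chi^2_{DN}$ |
|---|---|---|---|---|
| 4 | 0.472 | 1.3 | 0.05 | 8.9 |
| 5 | 0.445 | 2.9 | 0.38 | 5.5 |
| 6 | 0.421 | 4.8 | 0.70 | 3.0 |
| 7 | 0.399 | 6.9 | 1.03 | 1.2 |

For $\kappa\le4$, Table 2 gives $\chi^2_{DN}\ge8.9$, and for $\kappa\ge7$ it gives $\chi^2_{\rm Be}\ge6.9$. Between two consecutive rows, we add $\chi^2_{\rm Be}$ at the lower end to $\chi^2_{DN}$ at the upper end. The three intervals give 6.8, 5.9 and 6.0, against 1.3 for LMA.

Thus $\Delta\chi^2>4$ for every $\kappa$, and a force sourced by electrons or protons needs

$$M>3.5\times10^{-12}\ \mathrm{eV}\quad\text{at any strength.} \tag{16}$$

At equal $\kappa$ the sums in Table 2 are at least 7.8. This leaves room for the larger higher-order corrections expected at these strengths.

We can now return to the $L_e+2L_\mu+2L_\tau$ model, which is sourced by electrons. Its LMA-Dark band contains $\kappa=2$, and according to [7] non-oscillation experiments exclude the band above $5\times10^{-12}$ eV. Since $g^2\propto\kappa M^2$, their limit at that mass implies

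$$\kappa M^2\lesssim2\,(5\times10^{-12}\ \mathrm{eV})^2.$$

We assume that this limit does not weaken as the range grows from 40 to 56 km. The ratio $F_+/M^2$ decreases with $M$. Between $3.5$ and $5\times10^{-12}$ eV we therefore have $\kappa\bar F\le1.06$, which gives $\Delta\chi^2>7$. Together with (16), this closes the whole window.

The $^7$Be asymmetry itself could probe shorter ranges, because $k$ is larger. At Gran Sasso $\langle\mu^2\rangle=0.287$, and the degenerate solution has the reversed sign up to $M\simeq10^{-10}$ eV. However, the surface term in (4), with $|\zeta|=0.25$ and $v=10^{-13}$ eV, gives only $|A^{DN}|\simeq3\times10^{-4}$. The Borexino error is about $10^{-2}$ [2], so further progress must come from more precise $^8$B data.

## 5. CONCLUSIONS

We have shown that a force of finite range enters the solar day-night difference with the factor $M^2\mu^2/(M^2\mu^2+k^2)$, for any layering of the ground. The total rate is set by the full potential in the Sun, while the asymmetry responds only to its short-range part in the Earth. Comparing the two breaks a degeneracy that is exact for contact interactions.

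The degenerate LMA-Dark solution requires $M\gtrsim10^{-11}$ eV, whereas the analysis of [7] removed it only below about $10^{-13}$ eV. The ultralight window of the $L_e+2L_\mu+2L_\tau$ model is closed at the confidence level used there.

These results concern flavour-diagonal forces with equal $\nu_\mu$ and $\nu_\tau$ charges. They rest on published summary measurements rather than a new global fit, and they do not exclude LMA-Dark for heavier mediators. Inserting (7) directly into the SK likelihood would remove our approximations to the detector weights.
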